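\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage{eucal}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{keylem}[subsubsection]{Key lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\Coc}{\mathtt{Coc}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\Left}{\mathbf{L}}
\newcommand{\Right}{\mathbf{R}}
\newcommand{\wh}{\widehat}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

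\begin{document}

\title{Two short proofs in Dwyer-Kan localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal results of Hinich's paper
\emph{Dwyer-Kan localization revisited}. The first says that a Quillen
pair induces an adjunction of the underlying $\infty$-categories.
Factorizations need not be functorial: we resolve strings of arrows
instead of objects, and descend the resolution to the localization.
The second says that a marked cocartesian fibration can be localized
fiber by fiber. Both proofs test localizations on space-valued functors.
\end{abstract}
\maketitle

\section*{Introduction}

This note contains new proofs of two results of Hinich \cite{H.L}: the
theorem on Quillen pairs (Proposition 1.5.1 there, Theorem~\ref{thm:adj}
below) and the theorem on localization in families (Proposition 2.1.4
there, Theorem~\ref{thm:fam} below). We keep the original hypotheses and
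use no result of \cite{H.L}.

Section~\ref{sec:quillen} deals with Quillen pairs. If resolutions are
functorial, the theorem is formal, by the method of deformations of
\cite{DHKS}. The difficulty is to do without functoriality. Hinich
compares mapping spaces using the function complexes of \cite{DK}, and
compares a model category with its cofibrant objects using complete
Segal spaces and contractibility of categories of resolutions.
Mazel-Gee \cite{MG1} develops a three-arrow calculus for hammocks.
Cisinski \cite{C}, 7.5, applies the formal adjunction theorem of
Maltsiniotis \cite{Mal}, having constructed the derived functors by an
$\infty$-categorical calculus of fractions. The approach via
correspondences in \cite{H.D} takes as input the comparison with
cofibrant objects and the existence of a Kan extension.

Our proof reduces the general case to the formal one. The strings of
composable arrows in a model category $\cC$ form a direct category
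$\wh\cC$, on which a functorial cofibrant resolution can be chosen by
induction. Since $\cC$ is a localization of $\wh\cC$, this resolution is
as good as a functorial resolution on $\cC$. We never compute a mapping
space in a localization, and the only contractibility needed comes from
appending an arrow to a string.

The ingredients are known, and we prove them in the form we need.
Versions of the last vertex localization appear in \cite{BK} and
\cite{C}, 7.3. Diagrams are resolved over categories of simplices in
\cite{CS} and \cite{RB}, in order to construct homotopy colimits. The
last step of the proof is a variant of the argument of \cite{Mal}. Our
contribution is to combine them so as to bypass the calculus of
fractions and the categories of resolutions.

Section~\ref{sec:families} deals with families. As in \cite{H.L}, we
construct the candidate for the localization by straightening, and
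treat vertical and horizontal arrows separately. Hinich handles the two
steps using mapping simplices, the description of colimits in
$\Cat_\infty$, and the fact that base change along a cocartesian
fibration preserves colimits. For other proofs of the vertical step see
\cite{NS}, A.14, and \cite{MG2}. The arguments closest to ours are those
of Lurie \cite{L.K}, Tags 02LW and 038W, and of Porta and Teyssier
\cite{PT}, B.2.1. The latter treats the horizontal step and also uses
space-valued functors. These arguments pass through an auxiliary
exponential fibration, whose fibers are functor categories. We need no
such construction. The vertical step follows from the familiar
fiberwise formula for Kan extensions (compare \cite{KP}, 4.24). The
horizontal step follows from straightening itself, because a left
fibration over the total category is a cocartesian fibration over the
base.

\section{Localization. Quillen pairs}
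\label{sec:quillen}

In \ref{ss:loc} we recall a criterion for a functor to be a
localization. In \ref{ss:strings} we apply it to the category of
strings. This gives, in \ref{ss:model}, the comparison of a model
category with its cofibrant objects. The adjunction is deduced in
\ref{ss:pair}.

\subsection{Localization of $\infty$-categories}
\label{ss:loc}

\subsubsection{Conventions}
We write $\cS$ for the $\infty$-category of spaces, in a universe for
which the categories to be localized are small. Fibers, pullbacks and
colimits of $\infty$-categories and of spaces are meant in the homotopy
invariant sense. For a collection $V$ of arrows of $A$, let
$\Fun_V(A,E)\subset\Fun(A,E)$ be the full subcategory of functors which
\emph{invert} $V$, that is, send its arrows to equivalences. A functor
$\varphi:A\to B$ is a \emph{localization at $V$} if it inverts $V$ and
$\varphi^*:\Fun(B,E)\to\Fun_V(A,E)$ is an equivalence for every
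$\infty$-category $E$. Localizations exist and are essentially
surjective. We denote the target by $\cL(A,V)$.

For $\varphi:A\to B$ and $b\in B$, let $\varphi/b$ be the
$\infty$-category of pairs $(a,\varphi a\to b)$, and define $b/\varphi$
dually. We use the following standard facts.
\begin{itemize}
\item The functor $\varphi^*:\Fun(B,\cS)\to\Fun(A,\cS)$ has a left
adjoint, given by $\varphi_!\Phi(b)=\colim_{\varphi/b}\Phi$. It
restricts to $\varphi^\op$ along the Yoneda embeddings
(\cite{L.T}, 4.3.3 and 5.2.6.3).
\item If every $b/\varphi$ is weakly contractible, then $\varphi$ is
cofinal, so restriction along it does not change colimits
(\cite{L.T}, 4.1.3.1). In particular, right adjoints are cofinal.
\item If a diagram on a weakly contractible $\infty$-category inverts
all arrows, each of its values maps to its colimit by an equivalence
(\cite{L.T}, 4.4.4.10).
\end{itemize}

The next lemma is well known; compare \cite{C}, 7.1.

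\begin{lem}\label{lem:crit}
Let $\varphi:A\to B$ be essentially surjective and invert $V$. The
following are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ is a localization at $V$.
\item[(b)] $\varphi^*:\Fun(B,\cS)\to\Fun_V(A,\cS)$ is an equivalence.
\item[(c)] For all $\Phi\in\Fun_V(A,\cS)$ and $a\in A$, the canonical
map $\Phi(a)\to\colim_{\varphi/\varphi a}\Phi$ is an equivalence.
\end{itemize}
\end{lem}

\begin{proof}
The functor in (b) is conservative, and (c) says that its left adjoint
$\varphi_!$ has invertible unit. So (b) and (c) are equivalent. Clearly
(a) implies (b). Assume (b), and let $\theta:\cL(A,V)\to B$ be induced
by $\varphi$. Then $\theta^*$ is an equivalence on $\cS$-valued
functors, and hence so is $\theta_!$. By the Yoneda lemma $\theta$ is
fully faithful. It is essentially surjective because $\varphi$ is.
\end{proof}

\subsection{The category of strings}
\label{ss:strings}

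Let $\cC$ be an ordinary category. A \emph{string of length $n\ge0$} is
a functor $\sigma:[n]\to\cC$. An arrow from $\sigma:[m]\to\cC$ to
$\tau:[n]\to\cC$ is an \emph{injective} monotone map $a:[m]\to[n]$ with
$\tau a=\sigma$. This defines a category $\wh\cC$. The last vertex
functor
$$
p:\wh\cC\to\cC
$$
sends $\sigma$ to $\sigma(m)$ and $a$ to the arrow
$\tau(a(m))\to\tau(n)$. It is surjective on objects and on arrows.

\begin{keylem}\label{lem:key}
The functor $p$ is a localization at the collection $V$ of arrows which
it sends to identities.
\end{keylem}

\begin{proof}
Fix $x\in\cC$. Let $\wh\cC_x$ consist of the strings ending at $x$ and
the arrows over $\id_x$. We will show that $\wh\cC_x$ is weakly
contractible and that the inclusion $\iota:\wh\cC_x\to p/x$ is cofinal.
It follows that, for $\Phi$ inverting $V$ and $\tau\in\wh\cC_x$, both
maps
$$
\Phi(\tau)\to\colim_{\wh\cC_x}\Phi\to\colim_{p/x}\Phi
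$$
are equivalences. This is condition \ref{lem:crit}(c).

For an object $(\sigma,u:p\sigma\to x)$ of $p/x$, let $\sigma\cdot u$ be
the string $\sigma$ prolonged by the arrow $u$. An object of
$(\sigma,u)/\iota$ is an arrow $a:\sigma\to\tau$ with $\tau\in\wh\cC_x$
and $p(a)=u$. The last equality allows us to extend $a$ to an arrow
$a^+:\sigma\cdot u\to\tau\cdot\id_x$, sending the new vertex to the new
vertex. In particular, $\tau\mapsto\tau\cdot\id_x$ is an endofunctor of
$\wh\cC_x$. The zigzag
$$
\tau\longrightarrow\tau\cdot\id_x\xleftarrow{\ a^+\ }\sigma\cdot u
$$
lies in $\wh\cC_x$, is compatible with the arrows from $\sigma$, and is
natural in $(\tau,a)$. It connects the identity functor of
$(\sigma,u)/\iota$ to a constant functor. So $(\sigma,u)/\iota$ is
weakly contractible, and $\iota$ is cofinal. The same zigzag, with the
one-term string $(x)$ in place of $\sigma\cdot u$, contracts
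$\wh\cC_x$.
\end{proof}

We will use two consequences. First, $p^*$ is fully faithful on functors
to any $\infty$-category. Second, if $W$ is a collection of arrows of
$\cC$ containing the identities, then $\wh\cC\to\cL(\cC,W)$ is a
localization at $p^{-1}(W)$. Indeed, $p^{-1}(W)$ contains $V$ and maps
onto $W$.

\subsection{The $\infty$-category of a model category}
\label{ss:model}

Let $\cC$ be a model category with weak equivalences $W$. We require
only finite limits and colimits, and we do not require functorial
factorizations. Let $i:\cC^c\to\cC$ be the inclusion of the full
subcategory of cofibrant objects. We denote the localizations at the
weak equivalences by
$$
\gamma:\cC\to\cL\cC,\qquad\gamma_c:\cC^c\to\cL\cC^c.
$$
Thus $\cL\cC$ is the $\infty$-category underlying $\cC$.\footnote{In
\cite{H.L} it is denoted $N(\cC)$ and is described both by this
universal property and as the nerve of the hammock localization. The two
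descriptions agree for any relative category; see \cite{AC} for a recent
account. Hammocks play no role below.}

The following is the usual Reedy construction; see \cite{Hov}, 5.1.

\begin{lem}\label{lem:res}
There exist a functor $Q:\wh\cC\to\cC^c$ and a natural weak equivalence
$q:iQ\to p$.
\end{lem}

\begin{proof}
We use induction on length. The non-identity arrows into a string
$\sigma$ of length $n$ are the inclusions of its restrictions
$\sigma_S$, where $\emptyset\ne S\subsetneq[n]$, and these are shorter
strings. Put
$$
\partial\sigma=\colim_{\emptyset\ne S\subsetneq[n]}Q(\sigma_S),
$$
an ordinary finite colimit in $\cC$, which is initial if $n=0$. The maps
$Q(\sigma_S)\to p(\sigma_S)\to p(\sigma)$ induce a map
$\partial\sigma\to p(\sigma)$. Factor it as a cofibration
$\partial\sigma\to Q(\sigma)$ followed by a weak equivalence $q_\sigma$.
Doing this for each string of length $n$ extends $Q$ and $q$.

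Adding the subsets $S$ one at a time, in order of increasing
cardinality, builds $\partial\sigma$ from the initial object by pushouts
of the cofibrations $\partial\sigma_S\to Q(\sigma_S)$. So
$\partial\sigma$ and $Q(\sigma)$ are cofibrant.
\end{proof}

For functors $H,K:A\to E$ we write $[H,K]$ for the set of homotopy
classes of natural transformations. We compute with these in the
homotopy $2$-category of $\infty$-categories, writing $\circ$ for their
composition and juxtaposition for whiskering. Part (1) of the next
proposition goes back to \cite{DK}, 5.2.

\begin{prp}\label{prp:cof}
\begin{itemize}
\item[]
\item[(1)] The functor $\bar\imath:\cL\cC^c\to\cL\cC$ induced by $i$ is
an equivalence.
\item[(2)] Let $H,K:\cC\to E$ be functors to an $\infty$-category. If
$H$ inverts $W$, then the restriction $[H,K]\to[Hi,Ki]$ is bijective.
\end{itemize}
\end{prp}

\begin{proof}
The strings of cofibrant objects form the full subcategory
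$\wh{\cC^c}\subset\wh\cC$. On it $p$, $Q$ and $q$ restrict to functors
$p_c,Q_c:\wh{\cC^c}\to\cC^c$ and a natural weak equivalence
$q_c:Q_c\to p_c$. The Key lemma applies to both $p$ and $p_c$.

(1) By the two-out-of-three property, $\gamma_cQ$ inverts $p^{-1}(W)$.
Hence $\gamma_cQ\simeq r\gamma p$ for a functor
$r:\cL\cC\to\cL\cC^c$. Now $q$ and $q_c$ give equivalences
$$
\bar\imath r\gamma p\simeq\gamma iQ\simeq\gamma p,\qquad
r\bar\imath\gamma_cp_c\simeq\gamma_cQ_c\simeq\gamma_cp_c.
$$
Since $\gamma p$ and $\gamma_cp_c$ are localizations, $r$ is inverse to
$\bar\imath$.

(2) The transformation $Hq$ is invertible and $p^*$ is fully faithful.
So for $\theta\in[Hi,Ki]$ there is a unique $e(\theta)\in[H,K]$ with
\begin{equation}\label{eq:ext}
e(\theta)p\circ Hq=Kq\circ\theta Q.
\end{equation}
For $\xi\in[H,K]$ the interchange law gives
$\xi p\circ Hq=Kq\circ\xi iQ$, so $e(\xi i)=\xi$. Conversely, restrict
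\eqref{eq:ext} to $\wh{\cC^c}$ and apply the interchange law to $\theta$
and $q_c$:
$$
e(\theta)ip_c\circ Hiq_c=Kiq_c\circ\theta Q_c=\theta p_c\circ Hiq_c.
$$
Cancelling $Hiq_c$ and using full faithfulness of $p_c^*$, we get
$e(\theta)i=\theta$.
\end{proof}

\subsection{Quillen pairs}
\label{ss:pair}

Let $F:\cC\rightleftarrows\cD:G$ be a Quillen pair. Let
$\delta:\cD\to\cL\cD$ be the localization and $j:\cD^f\to\cD$ the
inclusion of the fibrant objects. By Ken Brown's lemma (\cite{Hov},
1.1.12), $Fi$ and $Gj$ preserve weak equivalences. By \ref{prp:cof}(1)
and its dual, $\gamma i$ and $\delta j$ are localizations at the weak
equivalences. The derived functors
$\Left F:\cL\cC\to\cL\cD$ and $\Right G:\cL\cD\to\cL\cC$ are therefore
determined by equivalences
\begin{equation}\label{eq:derived}
(\Left F)\gamma i\simeq\delta Fi,\qquad
(\Right G)\delta j\simeq\gamma Gj,
\end{equation}
which we fix.

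\begin{thm}\label{thm:adj}
The functor $\Left F$ is left adjoint to $\Right G$.
\end{thm}

\begin{proof}
For any $\infty$-category $E$ and any functors $K:\cL\cC\to E$ and
$H:\cL\cD\to E$, we have bijections
\begin{align*}
[K\,\Right G,H]
&\cong[K\gamma Gj,H\delta j]
 &&\text{as $\delta j$ is a localization,}\\
&\cong[K\gamma G,H\delta]
 &&\text{by the dual of \ref{prp:cof}(2),}\\
&\cong[K\gamma,H\delta F]
 &&\text{as $F$ is left adjoint to $G$,}\\
&\cong[K\gamma i,H\delta Fi]
 &&\text{by \ref{prp:cof}(2),}\\
&\cong[K,H\,\Left F]
 &&\text{as $\gamma i$ is a localization.}
\end{align*}
The middle one sends $\xi$ to $\xi F\circ K\gamma u$, where
$u:\id\to GF$ is the unit; its inverse is given in the same way by the
counit. The others are restrictions or their inverses, combined with
\eqref{eq:derived}. Hence the composite bijection $\Theta$ is natural in
$K$ and $H$ and commutes with postcomposition by functors $E\to E'$.

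Taking $(K,H)=(\id,\Right G)$ and then $(K,H)=(\Left F,\id)$, define
$$
\eta=\Theta(\id_{\Right G})\in[\id,\Right G\,\Left F],\qquad
\varepsilon=\Theta^{-1}(\id_{\Left F})\in[\Left F\,\Right G,\id].
$$
Compatibility with postcomposition gives
$\Theta(\id_{K\Right G})=K\eta$ and
$\Theta^{-1}(\id_{H\Left F})=H\varepsilon$. Naturality then gives
$$
\Theta(\xi)=\xi\Left F\circ K\eta,\qquad
\Theta^{-1}(\zeta)=H\varepsilon\circ\zeta\Right G
$$
for all $\xi$ and $\zeta$. Putting $\xi=\varepsilon$ and $\zeta=\eta$,
we obtain the triangle identities
$$
\id_{\Left F}=\varepsilon\Left F\circ(\Left F)\eta,\qquad
\id_{\Right G}=(\Right G)\varepsilon\circ\eta\Right G.
$$
So the map $\Map(\Left Fx,y)\to\Map(x,\Right Gy)$ induced by $\eta$ has
a homotopy inverse, induced by $\varepsilon$. Thus $\eta$ is the unit of
an adjunction, by \cite{L.T}, 5.2.2.8.
\end{proof}

\begin{rem}
The proof applies to any adjoint pair of functors between model
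categories for which $Fi$ and $Gj$ preserve weak equivalences.
\end{rem}

\section{Families of localizations}
\label{sec:families}

We state the theorem in \ref{ss:statement}, prove two special cases in
\ref{ss:vert} and \ref{ss:hor}, and combine them in \ref{ss:proof}. Of
Section~\ref{sec:quillen}, only \ref{ss:loc} is needed.

\subsection{Marked cocartesian fibrations}
\label{ss:statement}

Cocartesian and left fibrations are understood up to equivalence in
$\Cat_\infty$. Let $\Coc(D)$ be the $\infty$-category of cocartesian
fibrations over $D$ and functors over $D$ preserving cocartesian arrows.
Straightening (\cite{L.T}, 3.2.0.1 and 2.2.1.2) is an equivalence
$\Coc(D)\simeq\Fun(D,\Cat_\infty)$, compatible with base change, under
which left fibrations correspond to $\cS$-valued functors. In
particular, a map in $\Coc(D)$ is an equivalence if it is so on each
fiber. We write $C_d$ for the fiber of $C\to D$ at $d$, and
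$\alpha_!:C_d\to C_{d'}$ for the transport along $\alpha:d\to d'$.

A \emph{marking} of an $\infty$-category is a collection of arrows which
contains the equivalences and has the two-out-of-three property. The
saturated markings of \cite{H.L} are of this kind.

\begin{dfn}[\cite{H.L}, 2.1.1]\label{dfn:marked}
Let $V$ and $W$ be markings of $C$ and $D$, let $f:C\to D$ send $V$ into
$W$, and put $V_d=V\cap C_d$. We call $f$ a \emph{marked cocartesian
fibration} if
\begin{itemize}
\item[1.] $f$ is a cocartesian fibration;
\item[2.] $V$ contains the cocartesian arrows lying over $W$;
\item[3.] $\alpha_!(V_d)\subset V_{d'}$ for every $\alpha:d\to d'$;
\item[4.] for $\alpha\in W$, the induced functor
$\cL(C_d,V_d)\to\cL(C_{d'},V_{d'})$ is an equivalence.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm:fam}
For a marked cocartesian fibration $f$, the induced functor
$\cL(f):\cL(C,V)\to\cL(D,W)$ is a cocartesian fibration. For every
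$d\in D$, the functor from $C_d$ to the fiber of $\cL(f)$ over the image
of $d$ is a localization at $V_d$.
\end{thm}

\subsection{Vertical arrows}
\label{ss:vert}

\begin{prp}\label{prp:vert}
Let $\varphi:C\to Y$ be a map in $\Coc(D)$ such that each
$\varphi_d:C_d\to Y_d$ is a localization at a collection $V_d$. Then
$\varphi$ is a localization at $V^\ver=\bigcup_dV_d$.
\end{prp}

\begin{proof}
The functor $\varphi$ is essentially surjective and inverts $V^\ver$. We
claim that for $y\in Y_d$ the inclusion $\varphi_d/y\to\varphi/y$ has a
left adjoint, and so is cofinal. Condition \ref{lem:crit}(c) for
$\varphi$ then follows from the same condition for the functors
$\varphi_d$.

Let $(c,u:\varphi c\to y)$ be an object of $\varphi/y$, with $u$ lying
over $\alpha:d_0\to d$. Choose a cocartesian arrow $c\to\alpha_!c$. Its
image in $Y$ is cocartesian, so $u$ factors through an arrow
$u':\varphi(\alpha_!c)\to y$ of $Y_d$. For $(c',v)\in\varphi_d/y$, the
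space of maps $(c,u)\to(c',v)$ is the fiber at $u$ of
$$
\Map_C(c,c')\to\Map_Y(\varphi c,y),\qquad w\mapsto v\circ\varphi(w).
$$
This map lies over $\Map_D(d_0,d)$. On the fibers over $\alpha$ it is
$$
\Map_{C_d}(\alpha_!c,c')\to\Map_{Y_d}(\varphi(\alpha_!c),y),
$$
whose fiber at $u'$ is the space of maps $(\alpha_!c,u')\to(c',v)$ in
$\varphi_d/y$. Thus $(c,u)\to(\alpha_!c,u')$ is a universal arrow to
$\varphi_d/y$, which proves the claim.
\end{proof}

\subsection{Horizontal arrows}
\label{ss:hor}

We first recall how left fibrations over a total category look from the
base.

\begin{lem}\label{lem:left}
Let $X\to B$ be a cocartesian fibration. The left fibrations over $X$
form a full subcategory of $\Coc(B)_{/X}$. It consists of the maps
$r:Z\to X$ for which every $Z_b\to X_b$ is a left fibration.
\end{lem}

\begin{proof}
If $r$ is a left fibration, every arrow of $Z$ is $r$-cocartesian. Such
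an arrow is cocartesian over $B$ if and only if its image in $X$ is
(\cite{L.T}, 2.4.1.3). So $Z\to B$ is a cocartesian fibration, and its
cocartesian arrows are preserved by $r$ and by all maps of left
fibrations over $X$. Each $Z_b\to X_b$ is a left fibration by base
change.

Conversely, let $r$ be a map in $\Coc(B)$ which is a left fibration on
each fiber. We must show that $Z_{z/}\to X_{rz/}$ is an equivalence for
each $z\in Z_b$. It is a map in $\Coc(B_{b/})$, by the dual of
\cite{L.T}, 2.4.3.1. Its fiber over $\beta:b\to b'$ is
$(Z_{b'})_{\beta_!z/}\to(X_{b'})_{r\beta_!z/}$, which is an equivalence
by assumption.
\end{proof}

\begin{prp}\label{prp:hor}
Let $\gamma:D\to D'$ be a localization at $W$, let $X\to D'$ be a
cocartesian fibration, and put $Y=D\times_{D'}X$. Then $\psi:Y\to X$ is
a localization at the collection $U$ of cocartesian arrows lying over
$W$.
\end{prp}

\begin{proof}
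The functor $\psi$ is essentially surjective. It inverts $U$, since a
cocartesian arrow over an equivalence is an equivalence. We check
\ref{lem:crit}(b), viewing $\cS$-valued functors as left fibrations.

By straightening and the universal property of $\gamma$, base change
$\Coc(D')\to\Coc(D)$ is fully faithful. Its essential image consists of
the fibrations for which $\alpha_!$ is an equivalence for all
$\alpha\in W$. Hence $\Coc(D')_{/X}\to\Coc(D)_{/Y}$ is fully faithful,
and by Lemma~\ref{lem:left} so is $\psi^*$.

Let $Z\to Y$ be the left fibration classified by
$\Phi\in\Fun_U(Y,\cS)$, and let $\alpha:d\to d'$ be in $W$. The functor
$\alpha_!:Z_d\to Z_{d'}$ is a map of left fibrations over the
equivalence $\alpha_!:Y_d\to Y_{d'}$. On the fiber at $y$ it is the
equivalence $\Phi(y)\to\Phi(\alpha_!y)$, so it is an equivalence.
Therefore $Z\to Y$ is the base change of a map $Z'\to X$ in $\Coc(D')$.
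As $\gamma$ is essentially surjective, this map is a left fibration on
each fiber. By Lemma~\ref{lem:left} it is a left fibration, so $\Phi$ is
in the essential image of $\psi^*$.
\end{proof}

\subsection{Proof of \ref{thm:fam}}
\label{ss:proof}

Let $P:D\to\Cat_\infty$ classify $f$. Preserving a marking is a property
of a functor, so by condition 3 of \ref{dfn:marked}, $P$ lifts to a
diagram $d\mapsto(C_d,V_d)$ of marked $\infty$-categories. Localization
is left adjoint to the functor which marks only the equivalences.
Applying it, we get a diagram $\cL P:d\mapsto\cL(C_d,V_d)$ with a natural
transformation $P\to\cL P$. By condition 4, $\cL P$ factors through
$\gamma:D\to\cL(D,W)$. Unstraightening gives a cocartesian fibration
$g:X\to\cL(D,W)$ and functors
$$
C\xrightarrow{\ \varphi\ }Y=D\times_{\cL(D,W)}X\xrightarrow{\ \psi\ }X,
\qquad g\psi\varphi\simeq\gamma f.
$$
Here $\varphi$ is a map in $\Coc(D)$, and on the fiber at $d$ it is the
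localization $C_d\to\cL(C_d,V_d)\simeq X_{\gamma d}$. It remains to show
that $\psi\varphi$ is a localization at $V$, for this identifies $g$
with $\cL(f)$.

Let $V^\hor$ be the collection of cocartesian arrows of $C$ over $W$. By
\ref{prp:vert}, $\varphi$ is a localization at $V^\ver$, and by
\ref{prp:hor}, $\psi$ is a localization at $U$. Since $\varphi$
preserves cocartesian arrows and is essentially surjective on fibers,
the arrows of $U$ are, up to equivalence, the images of the arrows of
$V^\hor$. So $\psi\varphi$ is a localization at $V^\ver\cup V^\hor$.

This collection is contained in $V$, by condition 2. Conversely, any
$v\in V$ factors as $v'\circ h$, with $h\in V^\hor$ and $v'$ in a fiber,
and $v'\in V^\ver$ by the two-out-of-three property. Thus a functor
inverts $V$ if and only if it inverts $V^\ver\cup V^\hor$. This
completes the proof. \qed

\end{document}
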